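\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\apd}{apd}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\Ggldim}{Ggldim}
\DeclareMathOperator{\lGgldim}{l.Ggldim}
\DeclareMathOperator{\rGgldim}{r.Ggldim}
\newcommand{\kl}{{}_{\varepsilon}k}
\newcommand{\kr}{k_{\varepsilon}}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Gorenstein global dimension of Hopf algebras]
{A short proof of the Ren--Zhu theorem on the Gorenstein global dimension of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ren and Zhu showed that the left and right Gorenstein global dimensions of a Hopf
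algebra with bijective antipode agree with the Gorenstein projective dimensions of
the trivial module and of the regular bimodule. We obtain these equalities from one
cycle of elementary inequalities, which passes through the least projective
dimension of a module containing the trivial one. The argument needs no hypothesis
on the antipode. It also shows that any two monoidally Morita--Takeuchi equivalent
Hopf algebras have the same Gorenstein global dimension.
\end{abstract}

\maketitle
\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}
\noindent
Gorenstein projective modules are the cycle modules of totally acyclic complexes of
projective modules \cite{EJ}. Resolving a module $M$ over a ring $R$ by them gives
the Gorenstein projective dimension $\Gpd_R(M)$, which goes back to the G-dimension
of Auslander and Bridger \cite{AB}. Its suprema over all left and all right modules
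are the Gorenstein global dimensions $\lGgldim(R)$ and $\rGgldim(R)$.

Let $H$ be a Hopf algebra over a field $k$, with trivial left module $\kl$, trivial
right module $\kr$ and enveloping algebra $H^e=H\otimes H^{op}$. Lorenz and Lorenz
\cite[2.4]{LL} noticed that the trivial module computes the global dimension of $H$.
The Gorenstein version of this fact is due to Emmanouil and Talelli
\cite[Theorem 1.7]{ET} for group algebras, and to Ren and Zhu \cite[Theorem 0.1]{RZ}
for Hopf algebras with bijective antipode. We give a shorter proof of the theorem of
Ren and Zhu, which works for every Hopf algebra; see Theorem \ref{thm:main}.

\begin{thm}\label{thm-1}
Let $H$ be any Hopf algebra over a field $k$.

(i) These three conditions are equivalent:
\begin{enumerate}
\item $\Gpd_H(\kl)$ is finite;
\item $\kl$ embeds in an $H$-module $\Lambda$ of finite projective dimension;
\item every $H$-module has finite Gorenstein projective dimension.
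\end{enumerate}
Moreover, $\pd_H(\Lambda)=\Gpd_H(\kl)$ for every $\Lambda$ as in (2).

(ii) $\lGgldim(H)=\Gpd_H(\kl)=\Gpd_{H^e}(H)=\Gpd_{H^{op}}(\kr)=\rGgldim(H)$.
\end{thm}

The proof in \cite{RZ} has two separate parts. The first builds totally acyclic
complexes from the tensor powers of $\Lambda/k$, and uses the inverse of the antipode.
The second compares $\kl$ with the bimodule $H$ through a theorem of Chen and Ren
\cite[Proposition 3.7]{CR}, whose substance is that certain left adjoint functors
reflect Gorenstein projectivity.

Our observation is that nothing has to be reflected. Let $\apd(M)$ be the least
projective dimension of a module containing $M$. This number visibly cannot increase
under an exact functor that preserves projectives, so it passes freely between left
modules, bimodules and right modules. We prove
\[
\apd_H(\kl)\le\Gpd_{H^e}(H)\le\Gpd_H(\kl)\le\lGgldim(H)\le\apd_H(\kl).
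\]
Since the chain closes, the difficult inequality $\Gpd_H(\kl)\le\Gpd_{H^e}(H)$ needs
no proof of its own. The last step is carried out by tensoring with a single syzygy
of $\kl$, and a right module containing $\kr$ takes over the role of the inverse
antipode. The only fact that we quote about Gorenstein projective modules is that
they are closed under extensions.

The individual steps have precedents. Lemma \ref{lem:hull} is the hull construction
of Auslander and Buchweitz \cite{ABu}; see also \cite[Lemma 2.17]{CFH}. The last
inequality of Lemma \ref{lem:transfer} is the easy half of the theorem of Chen and
Ren. Applying $\otimes$ and $\Hom$ to an embedding $k\to\Lambda$ is the method of
\cite{ET,RZ}, and goes back to Gedrich and Gruenberg \cite{GG}. Lemma \ref{lem:inj}
is a left--right form of their inequality $\mathrm{silp}\le\mathrm{spli}$ (compare
\cite{DE} for general rings), and Proposition \ref{prop:bound} adapts the usual
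passage from these two invariants to the Gorenstein global dimension
\cite[Theorem 4.1]{E}. All these steps are proved below.

\vspace{0.1in}

Write $\Ggldim(H)$ for the common value in Theorem \ref{thm-1}(ii). The same chain
applies with a Galois object in place of the bimodule $H$. This gives the second
theorem of Ren and Zhu \cite[Theorem 0.2]{RZ}, again for arbitrary antipodes, and
without the structure theorem for Hopf bimodules used there; see Theorem
\ref{thm:galois}.

\begin{thm}\label{thm-2}
If $H$ and $L$ are monoidally Morita--Takeuchi equivalent Hopf algebras and $B$ is an
$L$-$H$-biGalois object, then
\[
\Ggldim(H)=\Gpd_H(\kl)=\Gpd_{B^e}(B)=\Gpd_L(\kl)=\Ggldim(L).
\]
\end{thm}

The closest related work is that of Bichon \cite{Bi}. He showed directly, and for
arbitrary antipodes, that such $H$ and $L$ have the same global dimension when both
global dimensions are finite. We use the same adjoint functors as he does. His
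argument does not concern Gorenstein dimensions, and to our knowledge Theorems
\ref{thm-1} and \ref{thm-2} are new when the antipodes are not bijective.

\section{Preliminaries}
\noindent
Modules are left modules unless we say otherwise, and $\otimes$ is taken over $k$.
Projective and injective dimensions are denoted by $\pd$ and $\id$. All dimensions
may be infinite.

\vspace{0.1in}
\noindent
{\sc I.\ Tensor products of modules.}
Let $H$ be a Hopf algebra with antipode $S$. We write $\Delta(h)=h_1\otimes h_2$,
omitting the summation sign, and let $H$ act diagonally on tensor products. For any
$H$-module $V$, the map $h\otimes v\mapsto h_1\otimes h_2v$ is an isomorphism from
the free module on the vector space $V$ onto $H\otimes V$, with inverse
$h\otimes v\mapsto h_1\otimes S(h_2)v$. Hence
\begin{equation}\label{eq:proj}
P\otimes V\text{ is projective whenever $P$ is projective.}
\end{equation}

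Reversing both the product and the coproduct of $H$ gives a Hopf algebra $H^{op,cop}$
with the same antipode. Its left modules are the right $H$-modules, and its bimodules
are the $H$-bimodules with the sides exchanged. Thus each statement about left
modules over Hopf algebras has a mirror image for right modules.

\vspace{0.1in}
\noindent
{\sc II.\ Gorenstein projective modules.}
Let $R$ be a ring. An acyclic complex $\mathbf T$ of projective $R$-modules is
totally acyclic if $\Hom_R(\mathbf T,Q)$ is acyclic for all projective $Q$. Its cycle
modules are called Gorenstein projective. In particular, a Gorenstein projective
module embeds in a projective module with Gorenstein projective quotient. Projective
modules are Gorenstein projective. By a horseshoe argument, so is any extension of
two Gorenstein projective modules \cite[Theorem 2.5]{Hol}. The dimension $\Gpd_R(M)$
is the least length of a resolution of $M$ by Gorenstein projective modules.

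\vspace{0.1in}
\noindent
{\sc III.\ Ambient projective dimension.}
For an $R$-module $M$, put
\[
\apd_R(M)=\inf\{\pd_R(\Lambda)\mid M\text{ embeds in the $R$-module }\Lambda\}.
\]

\begin{lem}\label{lem:hull}
For every $R$-module $M$, one has $\apd_R(M)\le\Gpd_R(M)$.
\end{lem}

\begin{proof}
We show by induction on $n$ that if $\Gpd_R(M)\le n$, then $M\subseteq\Lambda$ with
$\pd_R(\Lambda)\le n$ and $\Lambda/M$ Gorenstein projective. For $n=0$ this was noted
above. For $n>0$, write $M=G/N$ with $G$ Gorenstein projective and
$\Gpd_R(N)\le n-1$, and choose $N\subseteq\Lambda_0$ by induction. The pushout $E$ of
$G\supseteq N\subseteq\Lambda_0$ is an extension of $\Lambda_0/N$ by $G$, so it is
Gorenstein projective. Embed $E$ in a projective module $P$ with $P/E$ Gorenstein
projective. Then $\Lambda=P/\Lambda_0$ has projective dimension at most $n$, and it
contains $E/\Lambda_0\cong M$ with quotient $P/E$.
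\end{proof}

\begin{lem}\label{lem:transfer}
Let $F$ be a functor from $R$-modules to $R'$-modules with a right adjoint $U$.
Suppose that $F$ and $U$ are exact and that $U$ preserves projectives. If $M$ embeds
in $UFM$, then
\[
\apd_R(M)=\apd_{R'}(FM)\le\Gpd_{R'}(FM)\le\Gpd_R(M).
\]
\end{lem}

\begin{proof}
As $U$ is exact, $F$ also preserves projectives, so neither functor increases
projective dimension. An embedding $M\subseteq\Lambda$ gives $FM\subseteq F\Lambda$,
and an embedding $FM\subseteq X$ gives $M\subseteq UFM\subseteq UX$. This proves the
equality. The first inequality is Lemma \ref{lem:hull}. The second holds because
$\Hom_{R'}(F\mathbf T,Q)\cong\Hom_R(\mathbf T,UQ)$, so that $F$ preserves totally
acyclic complexes.
\end{proof}

\section{The Gorenstein global dimension of a Hopf algebra}
\noindent
In this section $H$ is an arbitrary Hopf algebra. We first compare the trivial
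modules with the regular bimodule.

\begin{lem}\label{lem:bimod}
One has $\apd_{H^{op}}(\kr)=\apd_H(\kl)\le\Gpd_{H^e}(H)\le\Gpd_H(\kl)$.
\end{lem}

\begin{proof}
For a bimodule $X$, let $UX$ be $X$ with the adjoint action $h\cdot x=h_1xS(h_2)$.
For a module $V$, let $FV$ be the bimodule $V\otimes H$ with
$a(v\otimes b)c=a_1v\otimes a_2bc$. Both functors are exact. The right $H$-linear
maps $FV\to X$ are the maps $v\otimes b\mapsto g(v)b$ with $g$ $k$-linear. Such a map
is left $H$-linear if and only if $g(a_1v)a_2=ag(v)$ for all $a$ and $v$, which is
equivalent to $g(av)=a_1g(v)S(a_2)$. So $F$ is left adjoint to $U$.

On the free bimodule $H\otimes H$ the adjoint action is
$h\cdot(a\otimes b)=h_1a\otimes bS(h_2)$, and this module is projective by
\eqref{eq:proj}. Hence $U$ preserves projectives. Finally, $F(\kl)=H$, and $k1$ is a
trivial submodule of $UH$. Lemma \ref{lem:transfer} now gives
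\[
\apd_H(\kl)=\apd_{H^e}(H)\le\Gpd_{H^e}(H)\le\Gpd_H(\kl).
\]
The mirror image of the equality is $\apd_{H^{op}}(\kr)=\apd_{H^e}(H)$.
\end{proof}

\begin{lem}\label{lem:inj}
If $\apd_H(\kl)=n<\infty$, then $\id_H(Q)\le n$ for every projective $H$-module $Q$.
\end{lem}

\begin{proof}
For a right $H$-module $W$, let $D(W)$ be the left module $\Hom_k(W,Q)$ with
$(hf)(w)=h_1f(wh_2)$. The contravariant functor $D$ is exact and turns sums into
products. The formulas
\[
g(x)=x_1f(x_2),\qquad f(x)=S(x_1)g(x_2)
\]
identify $D(H)$ with the coinduced module $\Hom_k(H,Q)$, where $(hg)(x)=g(xh)$. The
latter is injective, so $D$ takes projective modules to injective ones.

By Lemma \ref{lem:bimod}, $\kr$ embeds in a right module $\Lambda'$ of projective
dimension $n$. Then $\id_H(D(\Lambda'))\le n$, and the surjection
$D(\Lambda')\to D(\kr)=Q$ splits because $Q$ is projective.
\end{proof}

\begin{prop}\label{prop:bound}
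One has $\lGgldim(H)\le\apd_H(\kl)$.
\end{prop}

\begin{proof}
We may assume that $\kl\subseteq\Lambda$ with $\pd_H(\Lambda)=\apd_H(\kl)=n<\infty$.
Choose an exact sequence $0\to K\to P_{n-1}\to\cdots\to P_0\to\kl\to0$ with the $P_i$
projective (take $K=\kl$ if $n=0$). Tensoring it with a module $V$ and using
\eqref{eq:proj}, we see that $K\otimes V$ is an $n$-th syzygy of $V$. In particular,
$K\otimes V$ is projective when $\pd_H(V)\le n$, and it suffices to prove that
$K\otimes M$ is Gorenstein projective for every module $M$.

Each module $V$ embeds in $\Lambda\otimes V$, which has projective dimension at most
$n$ by \eqref{eq:proj}. So $M$ has a coresolution by modules of projective dimension
at most $n$. Splice it with a projective resolution of $M$ to get an acyclic complex
$\mathbf C$. Then $K\otimes\mathbf C$ is an acyclic complex of projective modules,
and $K\otimes M$ is one of its cycle modules $Z_i$. For projective $Q$, dimension
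shifting and Lemma \ref{lem:inj} give
\[
\Ext^1_H(Z_i,Q)\cong\Ext^{n+1}_H(Z_{i-n},Q)=0\qquad(i\in\mathbb Z).
\]
Thus $K\otimes\mathbf C$ is totally acyclic.
\end{proof}

We can now close the chain. The following statement contains Theorem \ref{thm-1}.

\begin{thm}\label{thm:main}
For every Hopf algebra $H$, the numbers
\[
\lGgldim(H),\quad\Gpd_H(\kl),\quad\Gpd_{H^e}(H),\quad\Gpd_{H^{op}}(\kr),\quad\rGgldim(H)
\]
all equal $n=\apd_H(\kl)$. Conditions (1)--(3) of Theorem \ref{thm-1} are each
equivalent to $n<\infty$, and every $H$-module $\Lambda\supseteq\kl$ of finite
projective dimension has $\pd_H(\Lambda)=n$.
\end{thm}

\begin{proof}
Lemma \ref{lem:bimod} and Proposition \ref{prop:bound} give
\[
n\le\Gpd_{H^e}(H)\le\Gpd_H(\kl)\le\lGgldim(H)\le n,
\]
so these numbers are equal. By the mirror image, $\Gpd_{H^{op}}(\kr)$ and
$\rGgldim(H)$ also equal $\Gpd_{H^e}(H)$. Conditions (1) and (2) both say that
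$n<\infty$. This implies (3), and (3) contains (1).

Finally, let $\Lambda\supseteq\kl$ with $d=\pd_H(\Lambda)<\infty$. Then $n\le d$ by
definition. The functor $\Ext^d_H(\Lambda,-)$ is nonzero and right exact, so it is
nonzero on some free module. Hence $d\le n$ by Lemma \ref{lem:inj}.
\end{proof}

\section{Galois objects and monoidal Morita--Takeuchi equivalences}
\noindent
A nonzero left $H$-comodule algebra $B$, with coaction $b\mapsto b_{-1}\otimes b_0$,
is a left $H$-Galois object if the map
\[
\beta\colon B\otimes B\to H\otimes B,\qquad a\otimes b\mapsto a_{-1}\otimes a_0b
\]
is bijective. Right Galois objects are defined symmetrically. An $L$-$H$-biGalois
object is a bicomodule algebra which is left $L$-Galois and right $H$-Galois. By
Schauenburg \cite[Corollary 5.7]{S}, one exists exactly when $H$ and $L$ are
monoidally Morita--Takeuchi equivalent, that is, when their comodule categories are
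equivalent as $k$-linear monoidal categories. Theorem \ref{thm-2} therefore follows
from Theorem \ref{thm:main} and the next result, applied to $H$ and to $L$.

\begin{thm}\label{thm:galois}
If $B$ is a left or right Galois object over a Hopf algebra $H$, then
$\Gpd_{B^e}(B)=\Ggldim(H)$.
\end{thm}

\begin{proof}
If $B$ is right $H$-Galois, then $B^{op}$ is left $H^{op,cop}$-Galois. This change
affects neither side of the equality, so we assume that $B$ is left $H$-Galois. Write
$\kappa(h)=h^{[1]}\otimes h^{[2]}=\beta^{-1}(h\otimes1)$. Applying $\beta$ to the
last two tensor factors verifies the usual identities
\begin{align}
\kappa(h'h)&=h'^{[1]}h^{[1]}\otimes h^{[2]}h'^{[2]},\label{eq:k1}\\
(b_{-1})^{[1]}\otimes(b_{-1})^{[2]}b_0&=b\otimes1,\label{eq:k2}\\
(h^{[1]})_{-1}\otimes(h^{[1]})_0\otimes h^{[2]}&=h_1\otimes\kappa(h_2).\label{eq:k3}
\end{align}

We use the functors of \cite[Proposition 3.1]{Bi}. For a $B$-bimodule $X$, let $UX$
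be $X$ with the action $h\cdot x=h^{[1]}xh^{[2]}$, which is an $H$-module by
\eqref{eq:k1}. For an $H$-module $V$, let $FV=V\otimes B$ with
$a(v\otimes b)c=a_{-1}v\otimes a_0bc$. Both functors are exact, and $F(\kl)=B$. The
definition of $\kappa$ gives $h\cdot(v\otimes1)=hv\otimes1$. So $V$ embeds in $UFV$,
and each bimodule map $FV\to X$ restricts to an $H$-linear map $g\colon V\to UX$.
Conversely, any such $g$ extends uniquely to the bimodule map
$v\otimes b\mapsto g(v)b$, since $g(a_{-1}v)a_0=ag(v)$ by \eqref{eq:k2}. Thus $F$ is
left adjoint to $U$.

Let $H$ coact on $U(B\otimes B)$ through the first factor. By \eqref{eq:k3}, this
coaction $\rho$ satisfies $\rho(h\cdot x)=h_1x_{-1}\otimes h_2\cdot x_0$. An
$H$-module with such a coaction is free, by the fundamental theorem of Hopf modules
\cite[Theorem 1.9.4]{M} for $H^{op,cop}$. Hence $U$ preserves projectives, and Lemma
\ref{lem:transfer} gives
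\[
\apd_H(\kl)\le\Gpd_{B^e}(B)\le\Gpd_H(\kl).
\]
Both ends equal $\Ggldim(H)$ by Theorem \ref{thm:main}.
\end{proof}

\end{document}
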